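\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nm}{\mathrm{Nm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Lifting Denniston partial difference sets]{Denniston partial difference sets lift to every odd power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Partial difference sets (PDSs) with Denniston parameters are known in $\Z_p^{3m}$ for every prime $p$ and all $1\le r<m$, and the family has been generalized to $\Z_p^{m(2\ell+1)}$. We extend it to $\Z_p^{m(2\ell+1)N}$ for every odd $N$. For $2r\ne m$ we show that these are the only orders of abelian $p$-groups in which the same density and dual density can occur. The extension comes from a general theorem: every regular PDS of size $k$ in an elementary abelian group of order $v$ lifts to one of size $k(v^N-1)/(v-1)$ in the elementary abelian group of order $v^N$, for every odd $N$. The theorem also gives a second family in $\Z_p^{3m}$, with parameters $(p^{3m},(p^r-1)(p^{2m}+p^m+1),np^r+p^r-p^m-2,n(p^r-1))$, where $n=p^{m+r}-p^m+p^r$. The construction combines Gauss sums with the matchings of an odd cycle.
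\end{abstract}

\maketitle

\section{Background and motivation}

Let $G$ be an additive abelian group of order $v$, and let $D\subseteq G$ have size $k$. We call $D$ a $(v,k,\lambda,\mu)$ {\em partial difference set} (PDS) if a nonzero element of $G$ can be written as a difference of two elements of $D$ in exactly $\lambda$ ways when it lies in $D$, and in exactly $\mu$ ways otherwise. All our PDSs are {\em regular}, meaning that $0\notin D$ and $D=-D$, and we exclude $\emptyset$ and $G\setminus\{0\}$. These sets are the connection sets of strongly regular Cayley graphs, and in elementary abelian groups they are closely tied to projective two-weight codes; see \cite{CalKan,Ma}. Most known examples have Latin Square or Negative Latin Square type, and so have discriminant $\Delta=(\lambda-\mu)^2+4(k-\mu)$ equal to $v$. Infinite families with $\Delta\neq v$ are much rarer.

The best known such family has the {\em Denniston parameters}
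$$\big(p^{3m},\ n(p^m-1),\ p^m-p^r+n(p^r-2),\ n(p^r-1)\big),\qquad n=p^{m+r}-p^m+p^r,$$
where $p$ is prime and $1\le r<m$. For $p=2$ they arise from the maximal arcs of Denniston \cite{Den}. Davis, Huczynska, Johnson and Polhill \cite{DHJP}, and independently De Winter \cite{deW}, realized them for odd $p$ and $r\in\{1,m-1\}$. Bao, Xiang and Zhao \cite{BXZ} then covered every $r$; two-weight codes with the corresponding parameters had appeared earlier in work of Bierbrauer and Edel \cite{BieEde}. The most general result we know is due to Li, Davis, Huczynska, Johnson and Polhill \cite{LDHJP}, extending the case $r=1$ of Ott \cite{Ott}. It gives PDSs with {\em generalized Denniston parameters} in $\Z_p^{m(2\ell+1)}$ for all $\ell\ge1$ and $1\le r<m$, the case $\ell=1$ being the one displayed above.

We show that each of these parameter sets is the first term of an infinite sequence, with one term in $\Z_p^{m(2\ell+1)N}$ for each odd $N$ (Theorem~\ref{main}). In fact {\em every} PDS in an elementary abelian group starts such a sequence (Theorem~\ref{lift}). Even a subgroup with its identity removed lifts to something nontrivial. For $N=3$ it gives PDSs with parameters
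\begin{equation}\label{second}
\big(p^{3m},\ (p^r-1)(p^{2m}+p^m+1),\ np^r+p^r-p^m-2,\ n(p^r-1)\big)
\end{equation}
for all primes $p$ and all $1\le r<m$. These have the same $v$, $\mu$ and $\Delta$ as the Denniston parameters. They include the parameters $(512,73,12,10)$ and $(512,219,106,84)$ of the graphs of Fiedler and Klin \cite{FieKli}, and the parameters $(4096,273,20,18)$ of a graph of de Lange \cite{deL}.

Two lines of earlier work are close to the lifting theorem. Feng and Xiang \cite{FenXia}, Feng, Momihara and Xiang \cite{FMX}, and Momihara \cite{Mom1}, among others, obtained the lifted parameters by cyclotomy for certain PDSs which are multiplicative subgroups of a field, and for special degrees $N$. For example, they treat $GF(2)^*\subset GF(8)$ with $N=7^j$ and $GF(3)^*\subset GF(27)$ with $N=13^j$. Secondly, the pattern of coordinates that we use comes from the Kronecker product constructions of Goldberg \cite{Gol} and Turyn \cite{Tur} for Hadamard and conference matrices. These concern graphs and tournaments of density $1/2$, as do the related constructions of skew Hadamard difference sets in \cite{Muz,Mom2}. Our contribution is to make this pattern work for all multiplicative characters at once, so that no hypothesis on the PDS is needed.

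Section~\ref{characters} collects the facts we need about characters. Section~\ref{matchings} describes two partitions of the nonzero vectors of $GF(q)^N$, and Section~\ref{normlike} uses them to build maps which behave like field norms. The PDSs are constructed in Section~\ref{construction}. In Section~\ref{orders} we show that our list of group orders is complete when $2r\ne m$, and in Section~\ref{graphs} we count non-isomorphic graphs. Section~\ref{future} lists open questions.

\section{Character theory}\label{characters}

For a character $\chi$ of $G$ and a subset $D$, write $\chi(D)=\sum_{x\in D}\chi(x)$. We use the standard criterion in the following form (see \cite{Ma}).

\begin{thm}\label{criterion}
A nonempty proper subset $D$ of $G\setminus\{0\}$, of size $k$, is a PDS if and only if there are real numbers $\theta>\tau$ such that $\chi(D)\in\{\theta,\tau\}$ for every nonprincipal character $\chi$. In that case both values occur, and
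$$\mu=k+\theta\tau,\qquad \lambda=\mu+\theta+\tau,\qquad \Delta=(\theta-\tau)^2.$$
\end{thm}

We call $\theta$ and $\tau$ the {\em character values} of $D$, and put $\delta=\theta-\tau$. The dual of $D$ is the set of nonprincipal $\chi$ with $\chi(D)=\theta$; let $k^*$ be its size. The {\em density} and {\em dual density} of $D$ are
$$\kappa=\frac{k}{v-1},\qquad \kappa^*=\frac{k^*}{v-1}.$$
Both lie strictly between $0$ and $1$.

\begin{lemma}\label{densities}
Every PDS satisfies
$$\tau+\kappa=-\kappa^*\delta,\qquad \theta+\kappa=(1-\kappa^*)\delta,\qquad \delta^2\kappa^*(1-\kappa^*)=v\kappa(1-\kappa).$$
\end{lemma}

\begin{proof}
Summing over the nonprincipal characters, orthogonality gives $\sum\chi(D)=-k$ and $\sum\chi(D)^2=vk-k^2$. The first sum also equals $(v-1)(\tau+\kappa^*\delta)$, which proves the first two identities. They show that $\sum(\chi(D)+\kappa)^2=(v-1)\delta^2\kappa^*(1-\kappa^*)$. Expanding the square instead gives $vk-k^2-k\kappa=vk(1-\kappa)$, and the third identity follows.
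\end{proof}

Let $F=GF(q)$, where $q$ is a power of the prime $p$, and let $\psi$ be the canonical additive character of $F$. Throughout, $\eta$ denotes a {\em nonprincipal} character of $F^*$, extended by $\eta(0)=0$. Its Gauss sum is $g(\eta)=\sum_{x\in F^*}\eta(x)\psi(x)$. Write $\Nm_j$ for the norm from $GF(q^j)$ to $F$. The next facts can be found in \cite[Chapter 5]{LidNie}.

\begin{lemma}\label{gauss}
For every nonprincipal $\eta$ the following hold.
\begin{itemize}
\item[(i)] $\sum_{x\in F^*}\eta(x)\psi(bx)=g(\eta)\overline{\eta}(b)$ for all $b\in F$.
\item[(ii)] $g(\eta)g(\overline{\eta})=\eta(-1)q$.
\item[(iii)] (Davenport--Hasse) The Gauss sum of $\eta\circ\Nm_j$ over $GF(q^j)$ is $(-1)^{j-1}g(\eta)^j$.
\end{itemize}
\end{lemma}

Let $K\subseteq F^*$ and $\kappa=|K|/(q-1)$. The indicator function of $K$ has an expansion
\begin{equation}\label{expansion}
1_K(z)=\kappa+\sum_{\eta}a_\eta\,\eta(z)\qquad(z\in F^*),
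\end{equation}
with complex coefficients $a_\eta$. Multiplying by $\psi(bz)$ and summing over $z\in F^*$, we get
\begin{equation}\label{transform}
\sum_\eta a_\eta\, g(\eta)\overline{\eta}(b)=\psi(bK)+\kappa\qquad(b\in F^*).
\end{equation}

\section{Matchings of an odd cycle}\label{matchings}

Let $N=2t+1$, and index the coordinates of $F^N$ by $\Z_N$.

\begin{defn}
A {\em matching} is a subset $A\subseteq\Z_N$ with $A\cap(A+1)=\emptyset$. Its set of unmatched positions is $U_A=\Z_N\setminus(A\cup(A+1))$. We put
\begin{align*}
X_A&=\{x\in F^N: x_i=0\text{ for }i\in A+1,\ \ x_i\ne0\text{ for }i\in U_A\},\\
Y_A&=\{y\in F^N: y_i=0\text{ for }i\in A,\ \ y_i\ne0\text{ for }i\in U_A\}.
\end{align*}
\end{defn}

Thus $A$ records the disjoint edges $\{i,i+1\}$, $i\in A$, of the $N$-cycle. The number of matchings is the Lucas number $L_N$, which is asymptotic to $((1+\sqrt5)/2)^N$. For $N=3$ the four sets $X_A$ are
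$$F^*\times F^*\times F^*,\qquad F\times\{0\}\times F^*,\qquad F^*\times F\times\{0\},\qquad \{0\}\times F^*\times F.$$

\begin{lemma}\label{partition}
As $A$ runs over the matchings, the sets $X_A$ partition $F^N\setminus\{0\}$, and so do the sets $Y_A$.
\end{lemma}

\begin{proof}
Since $|U_A|=N-2|A|$ is odd, no $X_A$ contains $0$. Fix $x\ne0$. For a subset $A$ of $\Z_N$, put $B=A+1$ and consider the conditions
\begin{equation}\label{rule}
i\in B\iff (x_i=0\text{ and }i+1\notin B)\qquad(i\in\Z_N).
\end{equation}
Here $i+1\notin B$ means $i\notin A$. The forward implications therefore say that $A\cap B=\emptyset$ and that $x$ vanishes on $B$. The reverse implications say that $x_i\neq0$ for $i\notin A\cup B$. So \eqref{rule} holds exactly when $A$ is a matching and $x\in X_A$.

Choose $j$ with $x_j\ne0$. The condition at $i=j$ just says $j\notin B$. The conditions at $i=j-1,j-2,\dots,j-(N-1)$ then decide in turn whether each of these positions lies in $B$. Hence \eqref{rule} has exactly one solution.

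Finally, $y\in Y_A$ if and only if $(y_{-i})_{i\in\Z_N}\in X_{-A-1}$, and $A\mapsto -A-1$ permutes the matchings. This gives the second partition.
\end{proof}

\section{Norm-like maps}\label{normlike}

The following definition isolates the property of the norm that we need.

\begin{defn}
Let $V$ be a finite-dimensional vector space over $F$. A map $\Phi:V\setminus\{0\}\to F^*$ is {\em norm-like with factor $\gamma(\eta)$} if
\begin{itemize}
\item[(i)] all elements of $F^*$ have the same number of preimages, and
\item[(ii)] for each nonprincipal additive character $\chi$ of $V$ there is $b\in F^*$ such that
$$\sum_{x\ne0}\eta(\Phi(x))\chi(x)=\gamma(\eta)\,\overline{\eta}(b)\quad\text{for all nonprincipal }\eta.$$
\end{itemize}
\end{defn}

It is essential that $b$ does not depend on $\eta$. For fixed $c\in F^*$, the factor $\gamma(\eta)$ may be replaced by $\eta(c)\gamma(\eta)$, since we can replace $b$ by $cb$. If $\Phi$ has factor $\gamma(\eta)$, then $1/\Phi$ is norm-like with factor $\gamma(\overline{\eta})$.

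By Lemma~\ref{gauss}, $\Nm_j$ is norm-like with factor $(-1)^{j-1}g(\eta)^j$. To lift an arbitrary PDS we need a factor which is a constant multiple of $g(\eta)$ itself. Such a map exists in every odd dimension.

\begin{thm}\label{cyclemap}
Let $N=2t+1$. For each matching $A$, choose $c_A\in F^*$ and a partition $U_A=U_A^+\cup U_A^-$ with $|U_A^+|=|U_A^-|+1$. Define $\Phi:F^N\setminus\{0\}\to F^*$ by
$$\Phi(x)=c_A\prod_{i\in U_A^+}x_i\prod_{i\in U_A^-}x_i^{-1}\qquad(x\in X_A).$$
Then $\Phi$ is norm-like with factor $q^tg(\eta)$.
\end{thm}

\begin{proof}
By Lemma~\ref{partition}, $\Phi$ is well defined. Varying one coordinate in $U_A^+$ shows that $\Phi$ takes all values equally often on each $X_A$, so (i) holds.

A nonprincipal character of $F^N$ has the form $\chi(x)=\psi(\sum_i x_iy_i)$ with $y\ne0$. Since $X_A$ is a Cartesian product, Lemma~\ref{gauss}(i) gives
$$\sum_{x\in X_A}\eta(\Phi(x))\chi(x)=\eta(c_A)\prod_{i\in A}\Big(\sum_{z\in F}\psi(zy_i)\Big)\prod_{i\in U_A^+}g(\eta)\overline{\eta}(y_i)\prod_{i\in U_A^-}g(\overline{\eta})\eta(y_i).$$
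The right side vanishes unless $y_i=0$ for all $i\in A$ and $y_i\ne0$ for all $i\in U_A$, that is, unless $y\in Y_A$. By Lemma~\ref{partition}, exactly one matching $A$ has $y\in Y_A$. For this matching put $u=|U_A^-|=t-|A|$ and
$$b=(-1)^uc_A^{-1}\prod_{i\in U_A^+}y_i\prod_{i\in U_A^-}y_i^{-1}.$$
By Lemma~\ref{gauss}(ii), the sum over $X_A$ equals $q^{|A|}q^ug(\eta)\overline{\eta}(b)=q^tg(\eta)\overline{\eta}(b)$. This proves (ii).
\end{proof}

For example, when $N=3$ we may take
$$\Phi(x,y,z)=\begin{cases}xy/z& xyz\ne0,\\ x& x\ne0,\ z=0,\\ y& y\ne0,\ x=0,\\ z& z\ne0,\ y=0.\end{cases}$$

\section{Main construction}\label{construction}

We begin with the general lifting theorem.

\begin{thm}\label{lift}
Let $K$ be a PDS of size $k$, with character values $\theta>\tau$, in an elementary abelian group of order $q$. For every $t\ge0$, the elementary abelian group of order $q^{2t+1}$ contains a PDS $D$ of size $k(q^{2t+1}-1)/(q-1)$ with character values
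$$q^t\theta+k\,\frac{q^t-1}{q-1}\qquad\text{and}\qquad q^t\tau+k\,\frac{q^t-1}{q-1}.$$
It has the same density and dual density as $K$.
\end{thm}

\begin{proof}
Identify the given group with the additive group of $F$. Take $\Phi$ from Theorem~\ref{cyclemap} and put $D=\Phi^{-1}(K)$. The fibres of $\Phi$ have equal size, so $D$ has the stated size and has density $\kappa=k/(q-1)$.

Let $\chi$ be a nonprincipal character of $F^{2t+1}$, with associated element $b\in F^*$. By \eqref{expansion} and \eqref{transform},
\begin{align*}
\chi(D)&=\sum_{x\ne0}\Big(\kappa+\sum_\eta a_\eta\,\eta(\Phi(x))\Big)\chi(x)\\
&=-\kappa+q^t\sum_\eta a_\eta\, g(\eta)\overline{\eta}(b)\ =\ -\kappa+q^t\big(\psi(bK)+\kappa\big).
\end{align*}
Since $\psi(bK)\in\{\theta,\tau\}$, Theorem~\ref{criterion} shows that $D$ is a PDS with the stated character values. In passing from $K$ to $D$, both $\tau+\kappa$ and $\delta$ are multiplied by $q^t$. By Lemma~\ref{densities}, the dual density is unchanged.
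\end{proof}

Now let $1\le r<m$, and write $q=p^m$ and $d=p^r$. For $\ell\ge1$ put
$$\theta_\ell=\frac{(q-d)(q^\ell-1)}{q-1},\qquad \tau_\ell=-1-\frac{(d-1)(q^{\ell+1}-1)}{q-1},\qquad k_\ell=-(q^\ell-1)\tau_\ell.$$
These are the character values and size of a generalized Denniston PDS. For $\ell=0$ we use instead the values belonging to the nonzero elements of a subgroup of order $d$:
$$\theta_0=d-1,\qquad\tau_0=-1,\qquad k_0=d-1.$$
In all cases $\theta_\ell-\tau_\ell=q^\ell d$.

The next proposition is the construction of \cite{LDHJP} with the norms replaced by arbitrary norm-like maps. We will use the extra freedom in Section~\ref{graphs}.

\begin{prop}\label{denniston}
Let $\ell\ge1$, and let $K$ be the set of nonzero elements of an additive subgroup of $F$ of order $d$. Let $\Phi_1,\Phi_2$ be norm-like maps on spaces $V_1,V_2$ of orders $q^\ell,q^{\ell+1}$, whose factors satisfy $\gamma_1(\eta)\gamma_2(\eta)=-q^\ell g(\eta)$. Then
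$$E=\{(x,0):x\ne0\}\cup\{(x,y):x\ne0,\ y\ne0,\ \Phi_1(x)\Phi_2(y)\in K\}$$
is a PDS in $V_1\times V_2$ of size $k_\ell$ with character values $\theta_\ell$ and $\tau_\ell$. One may take $\Phi_1=1/\Nm_\ell$ and $\Phi_2=\Nm_{\ell+1}$.
\end{prop}

\begin{proof}
Put $\kappa=(d-1)/(q-1)$. Each $x\ne0$ occurs in $1+\kappa(q^{\ell+1}-1)=-\tau_\ell$ elements of $E$, so $|E|=k_\ell$. Each $y\ne0$ occurs in $\kappa(q^\ell-1)$ elements of $E$. Let $\chi=\chi_1\times\chi_2$ be a nonprincipal character.
\begin{description}
\item[Case 1: $\chi_1$ principal] Here $\chi(E)=(q^\ell-1)-\kappa(q^\ell-1)=\theta_\ell$.
\item[Case 2: $\chi_2$ principal] Here $\chi(E)=-\tau_\ell\sum_{x\ne0}\chi_1(x)=\tau_\ell$.
\item[Case 3: both nonprincipal] Let $b_1,b_2\in F^*$ be associated with $\chi_1,\chi_2$, and put $b=b_1b_2$. By \eqref{expansion} and \eqref{transform},
$$\chi(E)=-1+\kappa+\sum_\eta a_\eta\gamma_1(\eta)\gamma_2(\eta)\overline{\eta}(b)=-1+\kappa-q^\ell\big(\psi(bK)+\kappa\big).$$
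Now $\psi(bK)$ is $-1$ or $d-1=\kappa(q-1)$, and these give $\theta_\ell$ and $\tau_\ell$ respectively.
\end{description}
So $E$ is a PDS by Theorem~\ref{criterion}. The factors of $1/\Nm_\ell$ and $\Nm_{\ell+1}$ have product $-g(\overline{\eta})^\ell g(\eta)^{\ell+1}=-\eta((-1)^\ell)q^\ell g(\eta)$, and the term $\eta((-1)^\ell)$ can be removed as explained in Section~\ref{normlike}.
\end{proof}

We can now state our extension of the Denniston family.

\begin{thm}\label{main}
Let $p$ be any prime, let $1\le r<m$, and let $\ell,t\ge0$. Put $Q=p^{m(2\ell+1)}$ and
$$k=k_\ell\,\frac{Q^{2t+1}-1}{Q-1},\qquad \theta=Q^t\theta_\ell+k_\ell\,\frac{Q^t-1}{Q-1},\qquad \tau=Q^t\tau_\ell+k_\ell\,\frac{Q^t-1}{Q-1}.$$
Then $\Z_p^{m(2\ell+1)(2t+1)}$ contains a PDS $D_{\ell,t}$ with parameters
$$\big(Q^{2t+1},\ k,\ k+\theta\tau+\theta+\tau,\ k+\theta\tau\big).$$
It satisfies $\Delta=p^{2r-m}v$, and its density and dual density do not depend on $t$.
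\end{thm}

\begin{proof}
Let $D_{0,0}$ be the set $K$ of Proposition~\ref{denniston}, and for $\ell\ge1$ let $D_{\ell,0}$ be the set $E$. In each case $D_{\ell,0}$ is a PDS of size $k_\ell$ with character values $\theta_\ell,\tau_\ell$ in an elementary abelian group of order $Q$. Apply Theorem~\ref{lift} with $Q$ in place of $q$, and read off the parameters from Theorem~\ref{criterion}. Finally, $\Delta=(Q^tq^\ell d)^2=Q^{2t+1}d^2/q$.
\end{proof}

Taking $t=0$ and $\ell\ge1$ recovers the parameters of \cite{LDHJP}, and $(\ell,t)=(1,0)$ recovers those of \cite{DHJP,BXZ}. Exchanging the roles of $\ell$ and $t$ in the latter case gives the second family in $\Z_p^{3m}$.

\begin{cor}\label{companion}
For every prime $p$ and all $1\le r<m$, the group $\Z_p^{3m}$ contains a PDS with parameters \eqref{second}.
\end{cor}

\begin{proof}
For $(\ell,t)=(0,1)$ we have $k=(d-1)(q^2+q+1)$, $\theta=(d-1)(q+1)=n-1$ and $\tau=d-1-q$. Hence $\mu=(d-1)(1+(q+1)(d-1))=n(d-1)$ and $\lambda=nd+d-q-2$.
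\end{proof}

For instance, Corollary~\ref{companion} gives PDSs with parameters
$$(3^9,1514,145,114),\qquad(3^9,6056,2005,1800),\qquad(2^{15},3171,370,300).$$
Theorem~\ref{lift} also applies to the $(243,22,1,2)$ PDS, which is the one sporadic cyclotomic example not extended to an infinite family in \cite{Mom1}. Its first lift has parameters $(3^{15},1304446,118405,118604)$.

\begin{remark}
The map of Theorem~\ref{cyclemap} satisfies $\Phi(ax)=a\Phi(x)$ for $a\in F^*$. So if $K$ is invariant under the multiplicative group of a subfield, then so is its lift. By \cite{CalKan}, Theorem~\ref{lift} therefore lifts projective two-weight codes without changing the field over which they are linear.
\end{remark}

\section{The possible group orders}\label{orders}

We next ask whether the densities of $D_{\ell,0}$ can occur at $p$-power orders other than the odd powers of $Q$. Keep the notation of Theorem~\ref{main}, and put $M=m(2\ell+1)$ and $\kappa=k_\ell/(Q-1)$.

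\begin{lemma}\label{period}
Suppose that $\ell=0$ or $2r\ne m$. If $j\ge0$ and $(p^j-1)\kappa$ is an integer, then $M$ divides $j$.
\end{lemma}

\begin{proof}
The hypothesis says that $p^jk_\ell\equiv k_\ell\pmod{p^M-1}$. Since $0<k_\ell<p^M-1$, the cyclic word formed by the $M$ base-$p$ digits of $k_\ell$ is fixed by rotation through $j$ places. Write $a$ for the digit $p-1$, use exponents for repetition, and list the least significant digit first.

For $\ell=0$ the word is $a^r0^{m-r}$, which no nontrivial rotation fixes. For $\ell\ge1$ we have
$$k_\ell=(1+q+\dots+q^{\ell-1})\big((q-d)+(d-1)q^{\ell+1}\big),$$
so the word is
$$(0^ra^{m-r})^\ell\ 0^m\ (a^r0^{m-r})^\ell.$$
Read cyclically, it has exactly two maximal runs of $m$ zeros. One is followed by a maximal run of $r$ digits $a$, and the other by a maximal run of $m-r$ digits $a$. As $r\ne m-r$, a rotation fixing the word must fix each of the two runs of zeros, and so is trivial.
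\end{proof}

\begin{thm}\label{sharp}
Suppose that $\ell=0$ or $2r\ne m$, and let $v$ be a power of $p$. Some abelian group of order $v$ contains a PDS with the same density and dual density as $D_{\ell,0}$ if and only if $v=Q^{2t+1}$ for some $t\ge0$.
\end{thm}

\begin{proof}
Existence is Theorem~\ref{main}. Conversely, take such a PDS, with parameters $(v,k,\lambda,\mu)$ and character values $\theta,\tau=(\lambda-\mu\pm\delta)/2$.

Suppose that $\delta$ is irrational. Then $\tau+\kappa=-\kappa^*\delta$ forces $\kappa=(\mu-\lambda)/2$, so $\kappa=1/2$. In that case $Q=2k_\ell+1$ is odd and $(p-1)\kappa$ is an integer. This contradicts Lemma~\ref{period}, because $M\ge2$. Hence $\theta$ and $\tau$ are rational algebraic integers, and so they and $\delta$ lie in $\Z$.

The last identity of Lemma~\ref{densities} gives $\delta^2/v=(q^\ell d)^2/Q$. Thus $\delta=p^jq^\ell d$ and $v=p^{2j}Q$ for some $j\in\Z$. The first identity now gives $\tau+\kappa=p^j(\tau_\ell+\kappa)$, so $(p^{|j|}-1)\kappa$ is an integer. By Lemma~\ref{period}, $j=Mt$ for some $t\in\Z$. Therefore $v=Q^{2t+1}$, and $t\ge0$ since $v>1$.
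\end{proof}

In particular, the odd exponents in Theorem~\ref{lift} cannot in general be replaced by even ones. We also see that lifting takes us outside the generalized Denniston family.

\begin{cor}
Let $2r\ne m$ and $t\ge1$. Then $D_{\ell,t}$ has neither Latin Square nor Negative Latin Square type, and neither it nor its complement has generalized Denniston parameters.
\end{cor}

\begin{proof}
The first statement holds because $\Delta\ne v$. Suppose that $D_{\ell,t}$ or its complement has the parameters of a generalized Denniston PDS $E$, belonging to $(m',r',\ell')$. Then $2r'\ne m'$, again because $\Delta\ne v$. The parameters determine both densities, and complementation replaces $(\kappa,\kappa^*)$ by $(1-\kappa,1-\kappa^*)$. So $D_{\ell,0}$ or its complement has the same densities as $E$, but lies in a smaller $p$-group. This contradicts Theorem~\ref{sharp} applied to $E$.
\end{proof}

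\section{Non-isomorphic graphs}\label{graphs}

The constants $c_A$ in Theorem~\ref{cyclemap} can be chosen independently. This produces many graphs, both with the lifted parameters and with the generalized Denniston parameters themselves. We bound automorphism groups by the distinguishing set argument of Babai \cite{Bab}.

\begin{thm}\label{many}
In each of the following situations, as $N\to\infty$ there are at least $2^{L_N-O(N^3)}$ pairwise non-isomorphic strongly regular Cayley graphs on an elementary abelian group with the indicated parameters.
\begin{itemize}
\item[(i)] The PDS $K$ is fixed, $N=2t+1$, and the parameters are those of Theorem~\ref{lift}.
\item[(ii)] The numbers $p,m,r$ are fixed, $\ell\equiv1$ or $2\pmod 4$, $N$ is the odd member of $\{\ell,\ell+1\}$, and the parameters are those of $D_{\ell,0}$.
\end{itemize}
\end{thm}

\begin{proof}
In (ii), let $K$ be as in Proposition~\ref{denniston}. In both cases $K$ is a nonempty proper subset of $F^*$, so $cK\ne K$ for some $c\in F^*$. Fix the sets $U_A^\pm$ and let each $c_A$ range over $\{1,c\}$. This gives $2^{L_N}$ maps $\Phi$. In (i) the resulting sets $\Phi^{-1}(K)$ are distinct, since each $\Phi$ maps every $X_A$ onto $F^*$.

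In (ii), the even member of $\{\ell,\ell+1\}$ is $2N'$ with $N'$ odd. Apply Theorem~\ref{cyclemap} to $GF(q^2)^{N'}$ and compose with $\Nm_2$. By Lemma~\ref{gauss}(iii), this gives a norm-like map $\Psi$ to $F^*$ with factor $-q^{N'-1}g(\eta)^2$. The map $1/\Phi$ has factor $q^{(N-1)/2}g(\overline{\eta})$. Since $N+2N'=2\ell+1$, the product of the two factors is $-\eta(-1)q^\ell g(\eta)$. So Proposition~\ref{denniston} applies to $\Psi$ and $1/\Phi$, taken in the appropriate order. For nonzero $x\in F^N$ and $w\in GF(q^2)^{N'}$, the condition defining $E$ is $\Psi(w)\in\Phi(x)K$. As $\Psi$ is onto, the $2^{L_N}$ sets $E$ are distinct.

It remains to bound how many of these sets can give the same graph $\Gamma$. Write the group as $\Z_p^s$ and put $v=p^s$, so that $s=O(N)$. Given two distinct vertices, the number of vertices adjacent to exactly one of them is
$$2(k-\mu)=-2\theta\tau\qquad\text{or}\qquad 2(k-\lambda)=-2(\theta\tau+\theta+\tau),$$
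where the parameters are those of $\Gamma$. In both situations $\theta/\sqrt v$ and $-\tau/\sqrt v$ tend to positive limits. So for large $N$ this number is at least $\epsilon v$, with $\epsilon>0$ independent of $N$.

Choose $h=\lceil2\epsilon^{-1}\ln v\rceil$ vertices independently and uniformly at random. Since $\binom v2(1-\epsilon)^h<1$, there is a choice for which no two vertices have the same neighbours among the chosen ones. An automorphism fixing the chosen vertices is then trivial, so $|\mathrm{Aut}(\Gamma)|\le v^h$.

Fix a vertex $o$ of $\Gamma$. If the Cayley graph of $D\subset\Z_p^s$ is isomorphic to $\Gamma$, choose an isomorphism taking $0$ to $o$. It carries the translation action to a homomorphism $\rho:\Z_p^s\to\mathrm{Aut}(\Gamma)$, and $D$ is the set of $x$ for which $\rho(x)o$ is adjacent to $o$. There are at most $v^{hs}=2^{O(N^3)}$ such homomorphisms, and hence at most this many sets $D$.
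\end{proof}

\section{Future directions}\label{future}

Our results leave the following questions open.

\begin{itemize}
\item When $\ell\ge1$ and $2r=m$, the word in Lemma~\ref{period} has period $M/2$, so our argument does not exclude even powers of $Q$. Do the corresponding Negative Latin Square type PDSs always exist? This is the only case missing from Theorem~\ref{sharp}.
\item Does Theorem~\ref{many}(ii) hold for $\ell\equiv0,3\pmod4$? It would be enough to find norm-like maps on $F^{2j}$ with factor $-q^{j-1}g(\eta)^2$ for even $j$.
\item Can PDSs be lifted into abelian groups which are not elementary abelian? In particular, we have not settled the question from \cite{DHJP} of whether Denniston parameters occur in such $p$-groups for odd $p$.
\end{itemize}

\end{document}
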